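# Exact solution and critical laws for the collapse of interdependent networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of interdependent networks predicts where an infinite system collapses, but a finite system collapses at a random point and from a random size. We show that the cascade of failures on any number of Erdős–Rényi (ER) or hidden-weight scale-free networks is equivalent in distribution, at every size $N$, to a model of independent node thresholds. From this we derive rigorously the joint limit law of the collapse point and of the size $M_c$ of the last mutual giant component. For ER networks the collapse point is Gaussian with variance $p_c(p_c-\mu_c)/(\mu_cN)$, where $p_c$ and $\mu_c$ are the limiting threshold and jump. The size $M_c$ follows Chernoff's distribution on the scale $N^{2/3}$, rather than the scale $N^{3/4}$ inferred from simulations. Degree exponents $2<\lambda<3$ give different universality classes: the collapse point has a stable law of width $N^{-(\lambda-2)/(\lambda-1)}$, and $M_c$ fluctuates on the scale $N^{(\lambda-1)/(2\lambda-3)}$.

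## I. Introduction

Infrastructures that rely on one another can fail all at once. Buldyrev, Parshani, Paul, Stanley and Havlin [1] explained this with a model of mutual percolation, and found that for $N\to\infty$ the functioning part disappears abruptly at a threshold $p_c$. Their equations have been extended and simplified [2–4]. They were proved for two ER networks by Molloy [5] and by Jerrum and Makai [6], whose theorem excludes the critical curve. Recent work relates the limiting size to local limits of the networks [7].

An operator of a real system needs to know how far its own collapse point may lie from $p_c$, and how much will be lost there. These questions have been studied by simulations and scaling arguments. The collapse point was found to spread as $N^{-1/2}$ [1,8,9], and the size at collapse was reported to fluctuate as $N^{3/4}$ [9]. Simulations of the related $k$-core problem gave $N^{2/3}$ [10].

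Here we solve the model at finite $N$ (Theorem 1) and determine the critical laws with all their constants (Theorem 2). To our knowledge both results are new. They settle the critical case left out in [6], give a different ER exponent from that of [9], and show that hubs change the finite-size exponents.

Several of the tools have a history. Thresholds for exploring a *single* network go back to Sellke [11–13]. Our step is to show that they reproduce an entire cascade between networks. Gaussian thresholds with a correction governed by Brownian motion minus a parabola are known for fibre bundles [14] and hypergraph cores [15]. Our localization argument follows cube-root asymptotics in statistics [16,17]. Non-Gaussian giant components in single networks are studied in [18].

## II. The model

Take $L\ge2$ networks and identify nodes that depend on each other, so that all networks share the nodes $1,\dots,N$. Node $v$ has a weight $w_v^i$ in network $i$. The weights are independent, and $w_v^i$ is distributed as a variable $W_i$ of mean $k_i$. Given the weights, edges are independent, and $vv'$ is an edge of network $i$ with probability [19]

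$$1-\exp[-w_v^iw_{v'}^i/(Nk_i)].\tag{1}$$

Degrees are asymptotically Poisson with random mean $W_i$. We assume that:

- $W_i$ is bounded away from zero, and $\ln W_i$ is constant or has a log-concave density;
- $W_i$ has finite variance or is Pareto, $\mathbb P(W_i>y)=(y/y_i)^{1-\lambda_i}$ for $y\ge y_i$, with $2<\lambda_i<3$.

This covers ER networks ($W_i=k_i$), scale-free networks with any exponent $\lambda>2$ other than 3, and combinations of them. Set $\alpha=2$ if all variances are finite, and $\alpha=\min_i\lambda_i-1$ otherwise.

A *mutual cluster* is a maximal set of nodes that induces a connected subgraph in every network. The attack deletes nodes $N,N-1,\dots$, which is a random order by symmetry. Let $M(n)$ be the size of the largest mutual cluster when $[n]=\{1,\dots,n\}$ remains, and let $p=n/N$. We extend the construction to $O(N)$ nodes, keeping $N$ in Eq. (1), so that $p>1$ is allowed.

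For a small fixed $\delta>0$, define

$$n_c=\min\{n:M(n)\ge\delta N\},\qquad M_c=M(n_c).$$

We ask for the joint distribution of $n_c$ and $M_c$. Below, "whp" means with probability tending to one, $\Rightarrow$ is convergence in distribution, and $O_P,o_P$ denote orders in probability. Vector inequalities are coordinatewise.

## III. Analytical solution

We first follow the mutual cluster $C(n)$ of node 1. For a set $U\ni1$, let $\mathcal K_i(U)$ be the component of node 1 in network $i$ restricted to $U$. The cascade applies $\mathcal K_1,\dots,\mathcal K_L$ cyclically until nothing changes, which gives $C(n)$. It then deletes node $n$ and continues to $C(n-1)$.

Now consider a model without edges. Put $\omega_v=(w_v^i/k_i)_{i\le L}$, and give a set $S$ the mass vector $m(S)=N^{-1}\sum_{v\in S}\omega_v$. Given the weights, let $T_v^i$ be independent exponential thresholds of rates $w_v^i$. Define $\mathcal K_i(U)$ by starting from $S=\{1\}$ and adding, as long as possible, any $v\in U$ with $T_v^i\le m_i(S)$.

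**Theorem 1.** *For every $N$ and all positive weights, the whole sequence of sets produced by the attack and its cascades has the same distribution in the networks and in the threshold model.*

*Proof.* Fix a network $i$ and a deterministic chain $1\in U_1\subset\dots\subset U_J$. We explore the chain from its smallest set upward, starting with only node 1 marked. In phase $j$ we process the marked, unprocessed nodes of $U_j$, lowest label first, until none is left. Processing a node $v'$ marks further nodes anywhere in $U_J$, as follows.

In the network, it marks the unmarked neighbours of $v'$. These pairs have not been examined before, so each unmarked $v$ is marked independently with probability (1).

In the threshold model, it raises the processed mass by $w_{v'}^i/(Nk_i)$ and marks the nodes whose thresholds are passed. Exponential variables have no memory, so the probabilities are the same.

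In both models the processed set after phase $j$ is $\mathcal K_i(U_j)$. Hence $(\mathcal K_i(U_j))_{j\le J}$ has the same joint law in both.

Finally, fix a possible history of the cascade. It is a decreasing sequence of sets, and it occurs exactly when each $\mathcal K_i$ takes prescribed values on a prescribed chain. Its probability is a product over $i$ of the probabilities just compared. ∎

Call $S\ni1$ *viable* if $\mathcal K_i(S)=S$ for all $i$. Since each $\mathcal K_i$ is monotone, $C(n)$ contains every viable subset of $[n]$. In the threshold model put

$$S_n(x)=\{1\}\cup\{v\le n:T_v\le x\},\qquad X_n(x)=m(S_n(x)).$$

Any node $v\le n$ with $T_v\le m(C(n))$ could be added to $C(n)$, and so already belongs to it. Thus $x=m(C(n))$ satisfies exactly

$$C(n)=S_n(x),\qquad X_n(x)=x.\tag{2}$$

For fixed $x$, $X_n(x)$ is a sum of independent terms. To average it, define

$$g_i(z)=1-\mathbb E e^{-W_iz},\qquad h_i(z)=1-\mathbb E[W_ie^{-W_iz}]/k_i .$$

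These are $1-G_{i0}(1-z)$ and $1-G_{i1}(1-z)$ in terms of the usual generating functions. With $g(x)=\prod_ig_i(x_i)$ and $\psi_i(x)=h_i(x_i)\prod_{j\ne i}g_j(x_j)$, the averaged form of Eq. (2) is

$$x=p\,\psi(x),\qquad \mu=p\,g(x),\tag{3}$$

where $\mu N$ is the size of the cluster. For $L=2$ this is the system of [1].

**Lemma 1.** *The minimum $p_c=\min_{x>0}\max_i x_i/\psi_i(x)$ is attained at a single point $x^*$, which solves (3) at $p_c$. For $p>p_c$ there is a largest solution $x(p)$, continuous in $p$. The matrix $J=p_c\nabla\psi(x^*)$ has the simple eigenvalue 1, with positive left and right eigenvectors $f$ and $r$, and*

$$\kappa=-\tfrac12p_c\,f\cdot\nabla^2\psi(x^*)[r,r]>0.$$

*Proof.* Let $H(q)$ be $g_i(e^q)$ or $h_i(e^q)$. This is the distribution function of $\ln E-\ln W$, where $E$ is a standard exponential variable and $W$ is $W_i$ or its size-biased version. Convolution preserves log-concavity, so $\beta=H''/H'$ is nonincreasing. Therefore $H'(q)=\int_{-\infty}^q\beta H'\ge\beta(q)H(q)$. Equality would make the analytic function $\beta$ constant, which is impossible for a probability density on $\mathbb R$. So $(\ln H)''<0$, and each $\phi_i=\ln(x_i/\psi_i)$ has a positive definite Hessian in the variables $q_j=\ln x_j$.

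The set $\{x>0:x\le p\psi(x)\}$ is compact. Indeed, its points satisfy $x_i\le p$ and $x_i\le pk_jx_jh_i(x_i)$ for $j\ne i$. Taking $x_i$ to be the largest coordinate bounds first $x_i$, and then every $x_j$, from below. Hence $\max_i\phi_i$ has a unique minimizer. All $\phi_j$ are equal there, since otherwise we could increase an $x_j$ with slack and lower all the other $\phi_i$.

For $p>p_c$ the same set is closed under coordinatewise maxima and is mapped into itself by $p\psi$. Its greatest element $x(p)$ therefore solves (3). Convexity of the $\phi_i$ makes $\ln x_i(p)$ concave in $\ln p$, hence continuous.

At the minimizer, some convex combination $\sum_i\nu_i\nabla\phi_i$ vanishes. This says $fJ=f$ with $f_i\propto\nu_i/x_i^*$. All entries of $J$ are positive, so the Perron–Frobenius theorem gives the eigenvector statements. Along the line $x^*+tr$, each $\phi_i$ is stationary at $t=0$. Differentiating $f\cdot(x-p_c\psi)=\sum_if_ix_i(1-p_ce^{-\phi_i})$ twice along it, and using $\sum_i\nu_i\nabla\phi_i=0$, gives

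$$2\kappa=\sum_if_ix_i^*\,\nabla_q^2\phi_i[\hat r,\hat r]>0,\qquad \hat r_j=r_j/x_j^*.\qquad∎$$

Write $\psi^*=\psi(x^*)$ and $\mu_c=p_cg(x^*)$. Normalize the eigenvectors by $f\cdot\psi^*=1$ and $p_c\,r\cdot\nabla g(x^*)=1$. The strength of the noise is described by

$$\begin{aligned}\alpha=2:&\quad Q(x)=\mathbb E[(f\cdot\omega)^2;\,T\le x],&&\sigma^2=p_c[Q(x^*)-1],\\ \alpha<2:&\quad Q(x)=\lim_{y\to\infty}y^\alpha\,\mathbb P(f\cdot\omega>y,\,T\le x),&&\sigma^\alpha=p_cQ(x^*).\end{aligned}\tag{4}$$

In both cases put

$$D=p_c\,r\cdot\nabla Q(x^*),\qquad c=(D/\kappa^\alpha)^{1/(2\alpha-1)},$$

$$\gamma=N^{-(\alpha-1)/\alpha},\qquad \ell=N^{-(\alpha-1)/(2\alpha-1)}.\tag{5}$$

For $\alpha=2$, let $\mathcal L(t)$, $t\in\mathbb R$, be two-sided standard Brownian motion. For $\alpha<2$, let it be the two-sided, right-continuous, centred stable process whose jumps are upward and exceed $y$ at rate $y^{-\alpha}$. Let $\Lambda$ and $\zeta$ be independent, with $\Lambda$ distributed as $\mathcal L(1)$ and $\zeta$ as $\arg\max_t[\mathcal L(t)-t^2]$.

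**Theorem 2.** *Fix $0<\delta<\mu_c$ and let $N\to\infty$.*

*(a) In probability, $M(\lfloor pN\rfloor)/N$ tends to 0 for $p<p_c$ and to $\mu(p)=p\,g(x(p))$ for $p>p_c$.*

*(b) The collapse point and the last giant component satisfy*

$$\left(\frac{p_c-n_c/N}{\sigma\gamma},\ \frac{M_c/N-\mu_c}{c\,\ell}\right)\Rightarrow(\Lambda,\zeta).\tag{6}$$

*(c) Let $n=\lfloor N(p_c+s\sigma\gamma)\rfloor$ with $s$ fixed. Then $\mathbb P(n\ge n_c)\to\mathbb P(\Lambda>-s)$. Conditionally on $n\ge n_c$,*

$$\frac{M(n)/N-\mu_c}{\sqrt{\sigma\gamma/\kappa}}\Rightarrow\sqrt{s+\Lambda}\quad\text{conditioned on }\Lambda>-s.\tag{7}$$

Part (a) is the prediction of [1–4]. Parts (b) and (c) are the new statements. Because (b) holds for every small $\delta$, the deletion of the single node $n_c$ takes the largest cluster from about $\mu_cN$ nodes to $o_P(N)$. We work out the consequences first and give the proof in Sec. VII.

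## IV. ER networks

Here $\omega_v=(1,\dots,1)$ and $\psi_i=g$. The threshold model is then closely related to Daniels' bundle of independent fibres [14]. With $F(\mu)=\prod_i(1-e^{-k_i\mu})$ we have

$$p_c=\min_\mu\frac{\mu}{F(\mu)},\qquad x^*=\mu_c(1,\dots,1),\qquad r=(1,\dots,1),\qquad \sum_if_i=\frac1{F(\mu_c)}.$$

It follows that $Q=g/F(\mu_c)^2$, $D=F(\mu_c)^{-2}$ and $\kappa=p_c|F''(\mu_c)|/(2F(\mu_c))$. Hence

$$\sigma^2=\frac{p_c(p_c-\mu_c)}{\mu_c},\qquad c=\left(\frac{2}{p_c|F''(\mu_c)|}\right)^{2/3}.\tag{8}$$

The variable $\Lambda$ is standard normal, and $\zeta$ has Chernoff's distribution [16].

For two networks of mean degree $k$, the number $z=k\mu_c=1.2564\ldots$ solves $e^z=1+2z$, and $kp_c=2.4554\ldots$. With rounded constants, Eq. (6) reads

$$\frac{n_c}{N}\simeq\frac{2.4554}{k}-\frac{1.531}{\sqrt{kN}}\,\Lambda,\qquad M_c\simeq1.2564\,\frac Nk+2.226\left(\frac Nk\right)^{2/3}\zeta.\tag{9}$$

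In [1] the width $N^{-1/2}$ was attributed to randomness in the number of attacked nodes. That number is fixed here, so the width in (9) is intrinsic.

Replacing the edge probability $1-e^{-k_i/N}$ by $k_i/N$ changes the law of the networks by $O(N^{-1/2})$ in total variation. The critical curve of [6] is $p_c=1$. Part (c) with $s=0$ therefore shows that *at every point of that curve a mutual giant component exists with probability tending to $1/2$.*

On the scale $N^{3/4}$ proposed in [9], the distribution of $M_c$ shrinks to a point. The exponent $3/4$ does occur, in Eq. (7), but there it describes surviving samples at a common value of $p$. It does not describe samples taken at their own collapse points.

## V. Scale-free networks

If all degree exponents exceed 3, the ER exponents and limit laws remain valid, with constants given by (4).

Suppose instead that the smallest exponent $\lambda=\alpha+1$ lies between 2 and 3. A large value of $f\cdot\omega$ then comes from one large weight, whose threshold is close to zero. Since $y_i/k_i=1-1/\alpha$ for the networks with this exponent,

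$$Q(x)=(1-1/\alpha)^\alpha\sum_{i:\lambda_i=\lambda}f_i^\alpha\prod_{j\ne i}g_j(x_j).\tag{10}$$

The product runs over the *other* networks, so $D>0$ precisely because of the interdependence. A hub is secure in its own network, but it can be lost through an ordinary partner. Theorem 2 gives the following scales.

| | ER or $\lambda>3$ | $2<\lambda<3$ |
|---|---|---|
| Width of $n_c/N$ | $N^{-1/2}$ | $N^{-(\lambda-2)/(\lambda-1)}$ |
| Law of $n_c$ | Gaussian | stable, index $\lambda-1$ |
| Width of $M_c$ | $N^{2/3}$ | $N^{(\lambda-1)/(2\lambda-3)}$ |
| Survival probability at $p_c$ | $1/2$ | $(\lambda-2)/(\lambda-1)$ |

The last entry uses the identity $\mathbb P(\Lambda>0)=1-1/\alpha$ for centred stable laws without downward jumps [20].

## VI. Robustness of interdependent networks

Ref. [1] found that broad degree distributions raise $p_c$. Theorem 2 shows that they also make the collapse less predictable. To survive with limiting probability $1-\varepsilon$, a system needs the margin

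$$p-p_c=s_\varepsilon\sigma\gamma,\qquad \mathbb P(\Lambda\le-s_\varepsilon)=\varepsilon.$$

For ER networks this margin is of order $N^{-1/2}$. If even one of the coupled networks has $\lambda=2.5$, it is of order $N^{-1/3}$, and two thirds of all large samples have already collapsed at $p_c$.

These are statements about distributions, and we do not prove convergence of moments. In particular, we do not exclude that a vanishing fraction of samples affects the variance of $M_c$. Lattices, prescribed degree sequences and the marginal exponent $\lambda=3$ are not covered.

## VII. Finite size effects

We now prove Theorem 2. We first identify $C(n)$ with the largest cluster, then establish a converse to Eq. (2), and finally solve that equation near $x^*$. We will repeatedly use

$$\ell^2=\gamma\,\ell^{1/\alpha},\qquad N^{-2/3}\le\ell^2\ll\gamma\ll\ell.\tag{11}$$

### A. From the cluster of node 1 to the largest cluster

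**Lemma 2.** *Multiply all weights of node 1 by $K=\ln\ln N$. This changes the law of $(M(n))_{n\ge\delta N}$ by $o(1)$ in total variation. After the change, whp, for all $n$ every mutual cluster of at least $\delta N$ nodes equals $C(n)$.*

*Proof.* Let $R=\lfloor N^{1/3}\rfloor$. By symmetry we may instead boost a uniformly chosen node of $[R]$. Edges within $[R]$ occur with probability $O(R^2K/N)\to0$, so we ignore them.

Condition on all weights and edges outside $[R]$. In the original model the $R$ nodes, each with its weights and edges, are then independent and identically distributed. The likelihood ratio of the boosted model is $R^{-1}\sum_{v\le R}\Pi_v$, where $\Pi_v$ is the ratio for boosting $v$.

Since $1-e^{-Kz}\le K(1-e^{-z})$, we have $\Pi_v\le K^{d_v}$, where $d_v$ is the total degree of $v$. Truncating at $B=K^{K^2}=N^{o(1)}$ gives

$$\mathbb E\Big|R^{-1}\sum_v\Pi_v-1\Big|\le\sqrt{B/R}+2\,\mathbb P_{\rm boosted}(d_v>K^2).$$

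This tends to zero, because a boosted node has mean degree $O(K)$.

For the second claim, consider all sets of at least $\delta N$ nodes that are mutual clusters of $\{2,\dots,n\}$ for some $n$. Any two are nested or disjoint, so the family has $O(1/\delta)$ minimal members. The weights are bounded below and $K\to\infty$, so whp node 1 has a neighbour in every minimal member in every network. A large cluster avoiding node 1 would contain a minimal member. It could then absorb node 1, contradicting its maximality. ∎

By Lemma 2 and Theorem 1, we may work in the threshold model with node 1 boosted, and use $|C(n)|$ in place of $M(n)$. Node 1 contributes only $O_P(K/N)=o_P(\ell^2)$ to $X_n$.

### B. A sufficient condition for survival

**Lemma 3.** *Let $\bar x>0$ solve (3) at $\bar p$, and put $\eta=N^{-1}\ln^2N$. There is a neighbourhood of $(\bar p,\bar x)$ such that whp, for all $(n/N,x)$ in it, the inequalities $X_n^i(x)\ge x_i+\eta$, $i\le L$, imply that $S_n(x)$ is viable.*

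*Proof.* Fix $i$, and let $A(z)$ be $X_n^i(x)$ with $x_i$ replaced by $z$. If the construction of $\mathcal K_i(S_n(x))$ stops early, it stops at a mass $z<x_i$ with $A(z)=z$. So it suffices to show that $A(z)>z$ on $[0,x_i)$.

The function $a(z)=\bar p\,h_i(z)\prod_{j\ne i}g_j(\bar x_j)$ is strictly concave, with $a(0)=0$ and $a(\bar x_i)=\bar x_i$. Choose $b<\bar x_i$ with $a'(b)<1$. Then also $a(b)>b$. We take the neighbourhood to be a small box.

*The range $z\le b$.* Bound $A$ from below by using the lower corner of the box and truncating the $\omega_v^i$ at a large constant. The mean of this lower bound is concave in $z$. For a small enough box it is therefore at least $(1+\epsilon)z$ on $[0,b]$, for some $\epsilon>0$.

By the Chernoff bound, its value at $z=t/N$ is at most $(t+1)/N$ with probability at most $e^{-\epsilon't}$, for large integers $t\le bN$ and some $\epsilon'>0$. The mass of node 1 alone covers all $t$ up to a constant times $K$. The sum of the probabilities over the remaining $t$ tends to zero. Monotonicity then gives $A(z)>z$ on $[0,b]$.

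*The range $z>b$.* Let $(n^+/N,x^+)$ be the upper corner of the box. For an interval $I\subset[b,\infty)$, let $A^+(I)$ be the $i$-th mass of the nodes $2\le v\le n^+$ with $T_v^i\in I$ and $T_v^j\le x_j^+$ for $j\ne i$. For small fixed $\theta>0$,

$$\ln\mathbb Ee^{\theta NA^+(I)}\le n^+|I|\,\mathbb E\big[(e^{\theta W_i/k_i}-1)W_ie^{-W_ib}\big]\prod_{j\ne i}g_j(x_j^+)\le\theta N|I|.$$

The last step holds because the expectation is $\theta h_i'(b)+o(\theta)$ and $a'(b)<1$. Hence $\mathbb P(A^+(I)\ge|I|+\eta/2)\le e^{-\theta N\eta/2}$.

A union bound over the $O(N^2)$ relevant intervals with endpoints in $b+\mathbb Z/N$ shows that whp, for $b<z<x_i$,

$$A(z)\ge x_i+\eta-(x_i-z+2/N+\eta/2)>z.\qquad∎$$

### C. The noise

Put $\xi_n(x)=X_n(x)-(n/N)\psi(x)$. For each $v\ge2$, let $E_v$ be an event determined by $T_v$. Suppose that $\mathbb P(E_v\mid w_v)\le\rho_v$ for constants with $\sum_v\rho_v\le N\rho$. We claim that

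$$\mathbb E\sup_{n,x}\Big|\frac1N\sum_{v=2}^n\big(\omega_v\mathbf 1_{E_v}\mathbf 1_{T_v\le x}-\text{mean}\big)\Big|=O(\gamma\rho^{1/\alpha}).\tag{12}$$

To see this, symmetrize with independent random signs, at the cost of a factor 2. Given the weights and thresholds, the sums become partial sums of independent centred variables on an $(L+1)$-dimensional grid. The mean square of their maximum is at most $4^{L+1}$ times that of the total sum [21]. So the left side is at most a constant times $N^{-1}\mathbb E(\sum_v|\omega_v|^2\mathbf 1_{E_v})^{1/2}$.

For $\alpha=2$, Jensen's inequality finishes the proof. For $\alpha<2$, use $\mathbb P(|\omega|>y)=O(y^{-\alpha})$ and split the terms at $y=(N\rho)^{1/\alpha}$. The expectation is then $O\big((N\rho y^{2-\alpha})^{1/2}+N\rho y^{1-\alpha}\big)=O(y)$, which proves (12).

Taking $E_v$ to be certain, and repeating the argument with $\omega_v$ replaced by 1, gives uniformly in $n$ and $x$

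$$\xi_n(x)=O_P(\gamma),\qquad |S_n(x)|/N=(n/N)g(x)+O_P(\gamma).\tag{13}$$

Now let $n^*=\lfloor p_cN\rfloor$ and define

$$u=n/N-p_c,\qquad \xi=\xi_{n^*}(x^*),\qquad \Delta(n,x)=\xi_n(x)-\xi.$$

If $|u|$ and $|x-x^*|$ are at most $\rho$, then apart from node 1, $\Delta$ involves only nodes with a label within $N\rho+1$ of $n^*$ or a threshold within $\rho$ of its critical value. The conditional density of a threshold, $we^{-wz}\le1/z$, is bounded near these values. So (12) bounds $\Delta$ in this region by a variable of mean $O(\ell^2(\rho/\ell)^{1/\alpha})$. We sum over $\rho=\ell,2\ell,4\ell,\dots$ with weights $\ell/\rho$. The sum converges because $\alpha>1$, and gives, uniformly near the critical point,

$$|\Delta(n,x)|\le O_P(1)\,\ell\,(\ell+|u|+|x-x^*|).\tag{14}$$

Let $Z_j^N(t)$ be $\ell^{-2}f\cdot\Delta(n^*,x)$, where $x$ is $x^*$ with its $j$-th coordinate increased by $\ell r_jt$. Uniformly for $u=O(\gamma)$ and $x-x^*=O(\ell)$,

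$$\ell^{-2}f\cdot\Delta(n,x)=\sum_jZ_j^N\!\left(\frac{x_j-x_j^*}{\ell r_j}\right)+o_P(1).\tag{15}$$

Indeed, the two sides differ only through nodes with a label within $O(\gamma N)$ of $n^*$, or with two thresholds in the windows of width $O(\ell)$. For these, (12) applies with $\rho=O(\gamma)$, and $\gamma^{1+1/\alpha}=o(\ell^2)$ by (11).

**Lemma 4.** *Jointly, $f\cdot\xi/(\sigma\gamma)\Rightarrow\Lambda$ and $Z_j^N\Rightarrow Z_j=D_j^{1/\alpha}\mathcal L_j$ in the Skorokhod topology. Here $D_j=p_cr_j\partial_jQ(x^*)$, the $\mathcal L_j$ are copies of $\mathcal L$, and all the limits are independent.*

*Proof.* The first limit is the classical Gaussian or stable limit theorem for the independent terms $f\cdot\omega_v\mathbf 1_{T_v\le x^*}$, which have mean 1.

For the processes, fix a bounded range of $t$ and discard the nodes lying in two windows, as above. Each node lies in some window with probability $O(\ell)$. Replacing the binomial number of such nodes by a Poisson number therefore costs $O(\ell)$ in total variation. The $Z_j^N$ then become independent compensated compound Poisson processes, with jumps $(N\ell)^{-1/\alpha}f\cdot\omega_v$.

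Because the conditional threshold densities are bounded and continuous, the following hold uniformly in $t$:

- For $\alpha=2$, the variance per unit $t$ tends to $D_j$, and Lindeberg's condition holds.
- For $\alpha<2$, jumps exceeding $y$ have a rate that is $O(y^{-\alpha})$ and tends to $D_jy^{-\alpha}$.

These are standard sufficient conditions for the stated convergence of centred processes with independent increments [22].

It remains to show independence from $\xi$. Let $a$ be one node's uncentred contribution to a multiple of $f\cdot\xi/\gamma$. Let $b$ be its uncentred contribution to a linear combination of finitely many values $Z_j^N(t)$. The variable $b$ vanishes outside an event of conditional probability $O(\ell)$ given the weights. On that event $\min(a^2,4)$ integrates to $O(\ell/N)$, while $\mathbb E\min(b^2,4)=O(1/N)$. By the Cauchy–Schwarz inequality,

$$|\mathbb Ee^{\mathrm i(a+b)}-\mathbb Ee^{\mathrm ia}\,\mathbb Ee^{\mathrm ib}|\le O(\sqrt\ell/N)+\mathbb E|a|\,\mathbb E|b|=o(1/N).$$

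Multiplying over the $O(N)$ nodes shows that the joint characteristic function factorizes in the limit. ∎

Write $Z^N=\sum_jZ_j^N$ and $Z=\sum_jZ_j$. Then $Z$ is distributed as $D^{1/\alpha}\mathcal L$.

The function $Z(t)-\kappa t^2$ is upper semicontinuous and tends to $-\infty$ as $|t|\to\infty$, so it has a maximizer. This maximizer is almost surely unique. To see this, note that every maximizer of $Z(t)-\kappa t^2+at$ is a subgradient of the maximum, which is a convex function of $a$. Uniqueness can therefore fail for only countably many $a$. By stationarity of increments, its probability does not depend on $a$, so Fubini's theorem shows that this probability is one. By scaling, the maximizer is distributed as $c\zeta$.

### D. Proof of Theorem 2

*Part (a).* Suppose $|C(n)|\ge\delta N$. Then $x=m(C(n))$ is bounded away from zero. By (2) and (13), every limit point of $(n/N,x)$ is a positive solution of (3). With Lemma 1 this gives the upper bounds.

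For the lower bound, take $p_c<p'<p$. Apply Lemma 3 at $(p',x(p'))$, with $n/N$ fixed slightly above $p'$. This gives a viable set of at least $(\mu(p')-o_P(1))N$ nodes. Now let $p'\uparrow p$.

*An upper bound on $n_c$.* Taylor expansion at the critical point gives, with $y=x-x^*$,

$$X_n(x)-x=u\psi^*+(J-I)y+\tfrac12p_c\nabla^2\psi(x^*)[y,y]+\xi+\Delta(n,x)+O(|u||y|+|y|^3).\tag{16}$$

Define

$$\Theta_N=\ell^{-2}(n_c/N-p_c+f\cdot\xi).$$

Fix $t\in\mathbb R$ and $\epsilon>0$, and choose $n$ so that, up to rounding,

$$u=-f\cdot\xi+\ell^2[\kappa t^2-Z^N(t)+\epsilon].$$

Put $x^0=x^*+\ell tr$ and $V=X_n(x^0)-x^0$. By (13), (15) and (16), we have $V=O_P(\gamma)$ and $f\cdot V=\ell^2(\epsilon+o_P(1))$.

The range of $I-J$ is the hyperplane orthogonal to $f$. Hence there is $z=O_P(\gamma)$ with $(I-J)z=V-(f\cdot V)\psi^*$. Moving from $x^0$ to $x^0+z$ changes $\xi_n$ by $o_P(\ell^2)$. This follows from (12), applied to windows of width $O(\gamma)$ about the deterministic point $x^0$. Since also $\gamma\ell=o(\ell^2)$,

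$$X_n(x^0+z)-(x^0+z)=\ell^2(\epsilon\psi^*+o_P(1)).$$

Whp this exceeds $\eta$ in every coordinate. By Lemma 3 and (13), $S_n(x^0+z)$ is a viable set of $(\mu_c+o_P(1))N$ nodes, so $n_c\le n$. As $\epsilon$ is arbitrary, for every fixed $t$ we obtain

$$\Theta_N\le\kappa t^2-Z^N(t)+o_P(1).\tag{17}$$

*Localization.* Let $n$, possibly random, satisfy $n/N\le p_c+o_P(1)$ and $|C(n)|\ge\delta N$. Put $x=m(C(n))$. As in part (a), uniqueness in Lemma 1 forces $(u,y)\to0$ in probability. Write $y=\tau r+z$ with $f\cdot z=0$.

The left side of (16) vanishes by (2). The linear map $(u,z)\mapsto u\psi^*+(J-I)z$ is invertible, so (13) gives $|u|+|z|=O_P(\gamma+u^2+|y|^2)$. Hence

$$|u|+|z|=O_P(\gamma+\tau^2).\tag{18}$$

Taking the scalar product of (16) with $f$, and using (14) and (13), now gives

$$u+f\cdot\xi=\kappa\tau^2-f\cdot\Delta+o_P(\tau^2+\ell^2),\qquad \Delta=O_P(\ell^2+\ell|\tau|),\tag{19}$$

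$$|C(n)|/N=\mu_c+\tau+O_P(\gamma+\tau^2).\tag{20}$$

*Part (b).* By (17), these estimates apply at $n=n_c$, and $\Theta_N$ is bounded above in probability. Equation (19) then forces $t_N=\tau/\ell=O_P(1)$. By (18), $u$ and $z$ are $O_P(\gamma)$. So (15) turns (19) into

$$\Theta_N=\kappa t_N^2-\sum_jZ_j^N(t_N+o_P(1))+o_P(1).\tag{21}$$

All variables in (17) and (21) are tight. Take any subsequence along which they converge jointly in distribution, and realize the convergence almost surely by Skorokhod's representation theorem. Let $\Theta$ and $t_\infty$ be the limits of $\Theta_N$ and $t_N$.

Equation (17) gives $\Theta\le\kappa t^2-Z(t)$ for rational $t$, and hence for all $t$ by right-continuity. In (21), every limit point of the $j$-th summand is $Z_j(t_\infty-)$ or $Z_j(t_\infty)$. There are no downward jumps, so $\Theta\ge\kappa t_\infty^2-Z(t_\infty)$. Therefore $t_\infty$ is the unique maximizer of $Z(t)-\kappa t^2$.

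Since $n_c/N-p_c=-f\cdot\xi+\ell^2\Theta_N$ and $\ell^2\ll\gamma$, Eq. (20) and Lemma 4 prove (6).

*Part (c).* Here $(u+f\cdot\xi)/(\sigma\gamma)\Rightarrow s+\Lambda$, and $\Lambda$ has no atoms. By the last paragraph, the event $n\ge n_c$ coincides with $u+f\cdot\xi>0$ up to probability $o(1)$. On this event, (19) and $\ell^2\ll\gamma$ give

$$\kappa\tau^2=u+f\cdot\xi+o_P(\gamma).$$

Because $M(n)\ge M_c$, Eq. (20) gives $\tau\ge-O_P(\ell)$. As $\ell\ll\sqrt\gamma$, this selects the positive root, and (20) yields (7). ∎

The proof also identifies the next term in the collapse point of the threshold model. We found that

$$\Theta_N\Rightarrow-\max_t[Z(t)-\kappa t^2].$$

For ER networks this is a downward correction of order $N^{-2/3}$. Its sign and exponent agree with the shift of the mean threshold measured in [8], where it was attributed to either an additional scale or unusually large corrections.

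## References

[1] S. V. Buldyrev, R. Parshani, G. Paul, H. E. Stanley and S. Havlin, arXiv:0907.1182; Nature **464**, 1025 (2010).

[2] J. Gao, S. V. Buldyrev, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **107**, 195701 (2011).

[3] S.-W. Son, G. Bizhani, C. Christensen, P. Grassberger and M. Paczuski, Europhys. Lett. **97**, 16006 (2012).

[4] G. J. Baxter, S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Phys. Rev. Lett. **109**, 248701 (2012).

[5] M. Molloy, Random Struct. Algorithms **45**, 498 (2014).

[6] M. Jerrum and T. Makai, Electron. J. Combin. **28**(1), P1.33 (2021).

[7] S. Dhara, M. Pandey and L. J. Schulman, arXiv:2609.16242.

[8] D. Lee, S. Choi, M. Stippinger, J. Kertész and B. Kahng, Phys. Rev. E **93**, 042109 (2016).

[9] B. Gross, I. Bonamassa and S. Havlin, Phys. Rev. Lett. **129**, 268301 (2022).

[10] Y. Zhu and X. Chen, arXiv:1710.02959.

[11] T. Sellke, J. Appl. Probab. **20**, 390 (1983).

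[12] D. Barraez, S. Boucheron and W. Fernandez de la Vega, Combin. Probab. Comput. **9**, 287 (2000).

[13] V. Limic, Ann. Inst. H. Poincaré Probab. Statist. **55**, 2402 (2019).

[14] H. E. Daniels, Proc. R. Soc. A **183**, 405 (1945); H. E. Daniels and T. H. R. Skyrme, Adv. Appl. Probab. **17**, 85 (1985).

[15] A. Dembo and A. Montanari, Ann. Appl. Probab. **18**, 1993 (2008).

[16] H. Chernoff, Ann. Inst. Statist. Math. **16**, 31 (1964).

[17] J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990).

[18] T. Nogawa and T. Hasegawa, arXiv:2611.13683.

[19] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[20] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Ch. VIII.

[21] M. J. Wichura, Ann. Math. Statist. **40**, 681 (1969).

[22] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003), Ch. VII, §3.
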